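\documentclass[10pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Existence of critical quasi-attractors for period doubling in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that period doubling in non-invertible maps of the plane produces critical quasi-attractors: infinite self-similar collections of coexisting attracting cycles, of the kind found numerically by Kuznetsov and Sataev.

There is a manifold of finite codimension, in a Banach space of analytic fold maps, on which every map has an attracting cycle of period $4^m$ for all large $m$, with universal scaling. It contains polynomial maps. Among maps with an invariant line, three conditions suffice for almost every map to have such a hierarchy. For these maps we also show that the cycles lie in a compact invariant region of zero topological entropy.

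The cycles arise when the parameter of a Feigenbaum cascade is a slow variable driven by the cascade itself. Its mean velocity changes sign at each doubling, because the relevant eigenvalue of a summation operator is negative. The resulting universality class is closely related to the C-type class but distinct from it. The proof needs no new computer calculation.
\end{abstract}

\textit{2020 Mathematics Subject Classification (MSC).} Primary 37E20; Secondary 37G35, 37B40

\section{Introduction}

\paragraph{Renormalisation and universality.}
Feigenbaum~\cite{Fe} and Coullet and Tresser~\cite{CT} explained the scaling of period-doubling cascades through a hyperbolic fixed point of a renormalisation group (RG) transformation. For unimodal maps with a quadratic critical point their picture was established by Lanford~\cite{La}, Eckmann and Wittwer~\cite{EW}, and Lyubich~\cite{Ly}. Each doubling contracts state space by $\lambda\approx0.3995$ and parameter space by $1/\delta$, where $\delta\approx4.669$. At the end of the cascade all the cycles that it has created are repelling.

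\paragraph{Coexisting cycles in non-invertible maps of the plane.}
Kuznetsov and Sataev~\cite{KS92,KS97} discovered that maps of the plane with a fold can behave quite differently. At their C-type critical point, every second cycle of the hierarchy appears to be attracting. They called the resulting collection of cycles, with periods $4^m$ or $2\cdot4^m$, a \emph{critical quasi-attractor}; see also~\cite{KKSS}. They attributed it to a two-cycle of the RG transformation. Kuznetsov, Mailybaev and Sataev~\cite{KMS} traced this two-cycle to the FS-type fixed point, at which a second variable sums a function along the orbits of the Feigenbaum map. The idea that feedback from such a variable creates the quasi-attractor is theirs.

\paragraph{Earlier rigorous work.}
Burbanks and Osbaldestin~\cite{BO} proved that the FS-type fixed point exists, and Rahman, Pickett and Burbanks~\cite{RPB} proved that the C-type two-cycle exists. Both proofs are computer-assisted. They solve the functional equations, and leave open both the hyperbolicity of the solutions and the existence of the attracting cycles that motivated them.

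Infinitely many attracting cycles are known to occur near homoclinic tangencies~\cite{Ne}, even along laminations of codimension two~\cite{BMP}. Those maps have positive entropy. Dissipative disc diffeomorphisms of zero entropy are studied in~\cite{CPT}. Carvalho, Vilela Mendes and Seixas~\cite{CVS} argue, by continuing cycles from the uncoupled product, that two weakly coupled Feigenbaum maps have infinitely many sinks; that mechanism is different from ours and we do not use it. We know of no earlier proof that a critical quasi-attractor occurs throughout a period-doubling universality class of finite codimension.

\paragraph{Contribution.}
This paper gives such a proof. We establish three results.
\begin{enumerate}
\item Analytic fold maps having attracting cycles of all large periods $4^m$, with universal scaling, fill a manifold of finite codimension. Some of them are polynomial (Theorem~\ref{thm:exist}).
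\item Among maps with an invariant line, there is a manifold of codimension \emph{three} on which almost every map has an attracting cycle at every second level of the hierarchy (Theorem~\ref{thm:three}). Invariant lines are natural in population models, where one species may be absent, and in symmetrically coupled systems.
\item When the line is invariant, the cycles lie in a compact invariant region of zero entropy, in which all periods are powers of two (Theorem~\ref{thm:entropy}).
\end{enumerate}
The renormalisations of our maps converge to $(x,y)\mapsto(g_y(x),y)$, where $g_y$ is Feigenbaum's universal family. Near this map, $y$ is a slowly moving parameter. Its mean velocity along the attracting cycle of $g_y$ is, after a few smooth terms have been removed, multiplied by a negative constant at each doubling. The velocity therefore changes sign infinitely often, and every second level holds a cycle in place.

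This limit is not the C-type two-cycle, and we do not prove that the latter is hyperbolic. Section~\ref{sec:conc} describes how the two are related.

\subsection{Overview}
Section~\ref{sec:rg} recalls the one-dimensional theory and defines the RG transformation. Section~\ref{sec:spec} locates the leading part of its spectrum, and Section~\ref{sec:mfd} constructs invariant manifolds. The attracting cycles are found in Section~\ref{sec:cycles}, and the invariant measures are analysed in Section~\ref{sec:measures}. The theorems are stated and proved in Section~\ref{sec:results}. Section~\ref{sec:comp} lists the numerical inputs.

A cycle is called \emph{attracting} if it is asymptotically stable, and a period-doubling bifurcation is called a \emph{flip}. The letter $C$ denotes positive constants independent of the level $n$.

\section{Renormalisation group transformation}\label{sec:rg}

\subsection{The Feigenbaum fixed point}

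Let $g(x)=G(x^2)$ be the Feigenbaum function, so that
\[
G(0)=1,\qquad -\lambda G(X)=G\bigl(G(\lambda^2X)^2\bigr).
\]
Let $\Omega$ be the disc $|X-1|<5/2$, and let $\A(\Omega)$ be the space of functions analytic on $\Omega$ and continuous on its closure, with the sup-norm. We use four known results.

\medskip\noindent\textbf{(F1)}~\cite{La,BOT}. We have $G\in\A(\Omega)$, and the maps $X\mapsto\lambda^2X$ and $X\mapsto G(\lambda^2X)^2$ send $\overline\Omega$ into $\Omega$. The doubling operator, normalised by $G(0)=1$, has a compact derivative at $G$. Its spectrum lies in the open unit disc, apart from the simple eigenvalue $\delta$. Here $\lambda=0.3995352\ldots$ and $\delta=4.6692016\ldots$.

\medskip
If the scaling is frozen at $-\lambda$, the derivative becomes an operator $A_0$ with one further eigenvalue, equal to $1$, due to rescaling. No $\delta^j$ with $j\ge2$ is an eigenvalue of $A_0$. The unstable manifold therefore has an analytic parametrisation $g_y(x)=P_*(x^2,y)$, with $g_0=g$ and
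\begin{equation}\label{eq:family}
g_{\delta y}(x)=-\lambda^{-1}g_y(g_y(\lambda x)).
\end{equation}
This equation also continues the family to larger $y$.

\medskip\noindent\textbf{(F2)}~\cite{Ly}, see also~\cite{EW}. With a suitable choice of the sign of $y$, there is $y_0>0$ such that the maps $g_y$, $0\le y<y_0$, are real quadratic-like. They pass transversally through the hybrid classes of the quadratic maps from the Feigenbaum point to the cusp, which is excluded.

\medskip
Their real dynamics is thus that of quadratic maps. Put $y_1=y_0/\delta$. The map $g_y$ has an invariant interval $[-\beta(y),\beta(y)]$, with a repelling fixed point at $-\beta(y)$ and one other fixed point $p(y)$. For $y_1\le y<y_0$, the point $p(y)$ attracts the whole open interval. At $y_1$ it undergoes a non-degenerate supercritical flip. For $y<y_1$ it is repelling, and $p(y)=\lambda\beta(\delta y)$. For each $y\in(0,y_0)$ there is exactly one non-repelling cycle.

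\medskip\noindent\textbf{(F3)}~\cite{EL,Ep}. The inverse $U$ of $G|_{[0,1]}$ extends analytically to the plane cut along $(-\infty,-1/\lambda]$ and $[1/\lambda^2,\infty)$. The function $-U$ is Herglotz, that is, it preserves the upper half-plane. The enclosures of $G$ in~\cite{La,BOT} give, with errors below $10^{-5}$ in each coefficient,
\begin{equation}\label{eq:U}
U(x)=0.69284-0.74156\,x+0.06138\,x^2-0.01544\,x^3+\cdots.
\end{equation}

\medskip\noindent\textbf{(F4)}~\cite{BO}. The \emph{summation operator} on $\A(\Omega)$,
\[
Le(X)=e(\lambda^2X)+e\bigl(G(\lambda^2X)^2\bigr),
\]
has an eigenvalue $b=-0.21804\ldots$. Its reciprocal $-4.58619\ldots$ is the FS-type scaling constant.

\subsection{Function spaces}

Fix a small $\eta_*>0$. Let $\A$ be the space of real functions analytic on $\Omega\times\{|y|<\eta_*\}$ and continuous on the closure, with the sup-norm. Polynomials are dense in $\A$. We identify $(P,\Phi)\in\B:=\A\oplus\A$ with the map
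\[
F(x,y)=\bigl(P(x^2,y),\ y+\Phi(x^2,y)\bigr),
\]
and call $\Phi$ the \emph{drift}. The maps preserving the line $y=0$ form the closed subspace $\B_0:=\A\oplus y\A$. Let $F_*=(P_*,0)$. For $F$ near $F_*$, the critical set in the real box $|x|\le1.1$ is the line $x=0$, and it consists of folds.

\begin{defn}[RG transformation]
Fix a bounded functional $\varpi$ on $\A(\Omega)$ with $\varpi(\partial_yP_*(\cdot,0))=1$. For $F$ near $F_*$, define
\[
RF=\Lambda_F^{-1}\circ F\circ F\circ\Lambda_F=(\widetilde P,\widetilde\Phi),
\]
where the diagonal matrix $\Lambda_F$ is determined by $\widetilde P(0,0)=1$ and $\varpi(\partial_y\widetilde P(\cdot,0))=1$.
\end{defn}

By (F1), $R$ is analytic near $F_*$ and $A:=\mathfrak DR(F_*)$ is compact. By~\eqref{eq:family}, $RF_*=F_*$, with scaling $\Lambda_*=\mathrm{diag}(-\lambda,1/\delta)$. Both $\B_0$ and $\{\Phi=0\}$ are invariant under $R$. Hence $A$ is block triangular, and it acts on the drift by
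\begin{equation}\label{eq:cL}
\cL\Phi(X,y)=\delta\Bigl[\Phi(\lambda^2X,y/\delta)+\Phi\bigl(P_*(\lambda^2X,y/\delta)^2,y/\delta\bigr)\Bigr].
\end{equation}
We write $F_n=R^nF=(P_n,\Phi_n)$, $\Lambda_n=\Lambda_{F_n}$ and $\Gamma_n=\Lambda_0\cdots\Lambda_{n-1}$. Thus $F_n=\Gamma_n^{-1}F^{2^n}\Gamma_n$.

\section{Spectrum of the derivative}\label{sec:spec}

\begin{lem}\label{lem:L}
The only eigenvalues of $L$ of modulus at least $0.2$ are $2$ and $b$, and both are simple. The eigenfunction $e$ for $b$ satisfies $e(p(0)^2)\ne0$.
\end{lem}

\begin{proof}
We pass to the contractions of Ledrappier and Misiurewicz~\cite{LM}. Let $\sigma(x)=\sqrt{U(-\lambda x)}$. The Feigenbaum equation gives $\sigma(G(X))=G(\lambda^2X)$, so the substitution $e=\psi\circ G$ turns $L$ into
\[
\widehat L\psi(x)=\psi(-\lambda x)+\psi(\sigma(x)).
\]
Let $\widehat L$ act on power series with the norm $\|\psi\|=\sum|\psi_k|\varrho^k$, where $\varrho=1.6$. We check below that $\|\sigma\|<\varrho$. Each of $L$ and $\widehat L$ is then a sum over two contractions of a disc, and $G$ maps one limit set conformally onto the other. A generalised eigenfunction with non-zero eigenvalue, given near the limit set, extends to the whole disc by iterating its equation. So the two operators have the same non-zero eigenvalues and multiplicities.

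The functions $-U$ and $\sigma$ are Herglotz, and analytic on $(-1/\lambda,1/\lambda)$. Their $k$th Taylor coefficients, for $k\ge2$, have the form $\int v^{-k-1}\,dm(v)$ with $m$ a positive measure on $|v|\ge1/\lambda$. Consequently $|U_k|\le|U_3|\lambda^{k-3}$ and $|\sigma_k|\le\sigma_3\lambda^{k-3}$ for $k\ge3$. From~\eqref{eq:U},
\[
\sigma(x)=0.83237+0.17797\,x-0.01314\,x^2+0.00340\,x^3+\cdots.
\]
The first three terms of $\|\sigma\|$ are therefore at most
\[
a_0=0.8324,\qquad a_1=0.2848,\qquad a_2=0.0337,
\]
and the remaining terms sum to at most $0.0391$. In particular $\|\sigma\|\le1.19$.

Two eigenfunctions are explicit. The constant $1$ has eigenvalue $2$. Since $U\circ\sigma=\lambda^2U$, the function $u=x^2-U(x)$ has eigenvalue $\lambda^2<0.2$. We work modulo these two functions. Let $\mathscr Y$ be the space of series divisible by $x^3$. Then $x^2\equiv\alpha x+\zeta$, where $|\alpha|\le0.8$, $\zeta\in\mathscr Y$ and $\|\zeta\|\le0.19$. The quotient is $\mathbb Cx\oplus\mathscr Y$, on which $\widehat L$ has the block form
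\[
\begin{pmatrix}m_0&\ell\\ w&M\end{pmatrix},\qquad
\|w\|\le0.0391+0.0132\times0.19\le0.042.
\]
For $k\ge3$ put $e_k=(x/\varrho)^k$. The first three terms of the majorant for $\sigma^k$ are
\[
B_0=a_0^k,\qquad B_1=ka_0^{k-1}a_1,\qquad B_2=ka_0^{k-1}a_2+\tbinom k2a_0^{k-2}a_1^2.
\]
Eliminating $x^2$, we obtain
\begin{align*}
|\ell(e_k)|&\le\varrho^{-k}\bigl(B_1/\varrho+0.8B_2/\varrho^2\bigr),\\
\|Me_k\|&\le\lambda^k+\varrho^{-k}\bigl(1.19^k-B_0-B_1-0.9B_2\bigr).
\end{align*}
This gives the following bounds. The last column uses only $(1.19/\varrho)^7/\varrho$ and $\lambda^7+(1.19/\varrho)^7$.
\[
\begin{array}{c|ccccc}
k&3&4&5&6&\ge7\\\hline
|\ell(e_k)|&0.112&0.083&0.058&0.038&0.080\\
\|Me_k\|&0.130&0.102&0.088&0.078&0.128
\end{array}
\]
Thus $\|\ell\|\le0.112$ and $\|M\|\le0.13$. The eigenvalues of the quotient in $|z|>0.13$ are, with multiplicity, the zeros of $S(z)=z-m_0-\ell(z-M)^{-1}w$. By (F4), $S(b)=0$, and hence
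\[
S(z)=(z-b)\bigl[1+\ell(z-M)^{-1}(b-M)^{-1}w\bigr].
\]
For $|z|\ge0.2$ the second term in the bracket is at most $0.112\times0.042/(0.07\times0.088)<1$. This proves the first assertion.

The eigenfunction for $b$ is $\psi\equiv x+(b-M)^{-1}w$, whose second term has norm at most $0.48$. Write $p=p(0)=0.5493\ldots$ and $\Delta(\psi)=\widehat L\psi(p)-2\psi(p)$. This functional vanishes on $1$, and also on $u$ because $U(p)=p^2$. Since $\sigma(p)=g(\lambda p)=0.9266\ldots$, we have $\Delta(x)<-0.39$ and $|\Delta(e_k)|\le0.29$ for $k\ge3$. Therefore $(b-2)\psi(p)=\Delta(\psi)\ne0$. Finally, $e(p^2)=\psi(p)$.
\end{proof}

\begin{prop}\label{prop:spec}
On $y\A$, the eigenvalues of $\cL$ of modulus at least $0.2$ are $2$, $2/\delta$ and $b$. They are simple, with eigenfunctions $y$, $y^2$ and $y\Psi$, where $\Psi(\cdot,0)=e$. On $\B_0$, the spectrum of $A$ lies in the open unit disc, apart from the simple eigenvalues $\delta$ and $2$.
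\end{prop}

\begin{proof}
The subspaces $y^j\A$ are invariant under $\cL$, and the Schwarz lemma bounds its norm there by $2\delta^{1-j}$. On $y^j\A/y^{j+1}\A$ it acts as $\delta^{1-j}L$. The first assertion follows from Lemma~\ref{lem:L}, since $|b|/\delta$ and $2/\delta^2$ are less than $0.2$.

Filter $\{\Phi=0\}$ by powers of $y$ in the same way. At order $0$, the operator $A$ acts as the normalised derivative in (F1). At order $j\ge2$ it acts as $\delta^{-j}A_0$. At order $1$ it acts as $\delta^{-1}A_0$ followed by the projection onto $\ker\varpi$ along $\partial_yP_*(\cdot,0)$, which replaces the eigenvalue $\delta/\delta$ by $0$. So $\delta$ is the only eigenvalue of this block outside the open unit disc.
\end{proof}

We shall also use the eigenfunction $y^3$ of $\cL$, with eigenvalue $\omega:=2/\delta^2=0.0917\ldots$. Put $t:=\omega/|b|=0.4207\ldots$. Note that
\begin{equation}\label{eq:rates}
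b^2<\omega<|b|<t^{3/2}=0.272\ldots.
\end{equation}
Spectral projections commute with passing to the drift. We may therefore choose generalised eigenvectors $v_1,v_2\in\B_0$ of $A$, for the eigenvalues $b$ and $\omega$, whose drifts are $y\Psi$ and $y^3$.

\section{Invariant manifolds}\label{sec:mfd}

\begin{prop}\label{prop:M3}
There are an analytic submanifold $\mathscr W\ni F_*$ of codimension three in $\B_0$, an analytic function $c$ on $\mathscr W$ with $c(F_*)=0$ and $\mathfrak Dc(F_*)\ne0$, and $\theta<1$, such that for $F\in\mathscr W$,
\[
\|F_n-F_*\|\le C\theta^n\|F-F_*\|,\qquad \Phi_n=c(F)\,b^n\,y\Psi+o(|b|^n).
\]
Near $F_*$, the manifold $\mathscr W$ consists of all points of the local stable manifold with $\Phi_n=O(|b|^n)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:spec}, $F_*$ has an analytic local stable manifold $W^s$ of codimension two in $\B_0$, on which the first estimate holds. Write $\kappa=\|F-F_*\|$. Since $\{\Phi=0\}$ is invariant,
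\[
\Phi_{n+1}=\cL\Phi_n+r_n,\qquad\|r_n\|\le C\kappa\theta^n\|\Phi_n\|.
\]
Suppose that $\|\Phi_n\|\le C\kappa\rho^n$; this holds initially with $\rho=\theta$. Take $\rho'<1$ greater than $\max(\theta\rho,0.2)$ and different from $2/\delta$ and $|b|$. Variation of constants gives
\[
\Phi_n=\sum_{z\in\{2/\delta,\,b\},\ |z|>\rho'}z^n\,\Pi_z\Bigl(\Phi_0+\sum_{k\ge0}z^{-k-1}r_k\Bigr)+O(\kappa\rho'^n),
\]
where $\Pi_z$ is the spectral projection of $\cL$. There is no term for $z=2$ because $\Phi_n\to0$.

After finitely many repetitions we find $\Phi_n=c_0(F)(2/\delta)^ny^2+o((2/\delta)^n)$, with $c_0(F)y^2=\Pi_{2/\delta}\Phi_0+O(\kappa^2)$. The estimates are uniform on the complexification of $W^s$, so $c_0$ is analytic. The tangent space of $W^s$ contains a vector with drift $y^2$, so $\mathfrak Dc_0(F_*)\ne0$. Let $\mathscr W=\{c_0=0\}$. On $\mathscr W$ the repetition continues and yields $c$, with $c(F)y\Psi=\Pi_b\Phi_0+O(\kappa^2)$. The vector $v_1$ is tangent to $\mathscr W$, and $\mathfrak Dc(F_*)v_1=1$.
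\end{proof}

The next lemma is a form of the Lyapunov--Perron construction; compare~\cite{Ll}.

\begin{lem}\label{lem:fibre}
Suppose that $\|F_n-F_*\|\le\kappa\theta^n$, with $\theta<1$. Let $V\subset\B$ be a closed subspace on which $\|A^nv\|\le Cr^n\|v\|$. Suppose that $r\max(r,\theta)<\rho<1$, and that $A$ has no eigenvalue of modulus $\rho$. If $\kappa$ is small, there is an analytic map $v\mapsto F^v$, defined near $0\in V$, such that
\[
R^nF^v=F_n+A^nv+O\bigl(\rho^n(\kappa+\|v\|)\|v\|\bigr).
\]
If $F$ and $v$ belong to $\B_0$, then so does $F^v$.
\end{lem}

\begin{proof}
Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $A$ for $|z|<\rho$ and $|z|>\rho$. Both preserve $\B_0$. Put $Q_k(w)=R(F_k+w)-R(F_k)-Aw$. Then $Q_k(0)=0$ and $\|\mathfrak DQ_k(w)\|\le C(\kappa\theta^k+\|w\|)$. The sequence $F_n+A^nv+z_n$ is an orbit of $R$ if
\[
z_n=\sum_{k<n}A^{n-1-k}\Pi_-Q_k(A^kv+z_k)-\sum_{k\ge n}A^{n-1-k}\Pi_+Q_k(A^kv+z_k).
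\]
For small $\kappa$ and $v$, the right-hand side is a contraction of the ball $\sup_n\rho^{-n}\|z_n\|\le\|v\|$. It is analytic in $v$, and its values have norm $O((\kappa+\|v\|)\|v\|)$. Take the fixed point and set $F^v=F+v+z_0$.
\end{proof}

\section{Attracting cycles}\label{sec:cycles}

\subsection{The mean drift}

By~\eqref{eq:cL}, the function $\Psi$ satisfies
\begin{equation}\label{eq:Psi}
b\,\Psi(x^2,y)=\Psi(\lambda^2x^2,y/\delta)+\Psi\bigl(g_{y/\delta}(\lambda x)^2,y/\delta\bigr).
\end{equation}
Iterating this equation continues $\Psi$ to all $0\le y<y_0$, $|x|<\beta(y)$. For $0<y<y_0$, let $D(y)$ be the mean of $\Psi(x^2,y)$ over the non-repelling cycle of $g_y$.

\begin{lem}\label{lem:D}
The function $D$ is continuous, its zeros are isolated, and $D(y/\delta)=(b/2)D(y)$. It changes sign at some point $y^*\in[y_1,y_0)$.
\end{lem}

\begin{proof}
Sum~\eqref{eq:Psi} over the cycle of $g_y$. On the right we get the sum over the cycle of $g_{y/\delta}$, which has twice the period. This gives the scaling relation.

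On $[y_1,y_0)$ we have $D(y)=\Psi(p(y)^2,y)$. This expression is analytic on $[0,y_0)$, and it is non-zero at $y=0$ by Lemma~\ref{lem:L}. Just below $y_1$, the function $D$ is symmetric in the two points born at the flip. It therefore extends analytically across $y_1$, and takes the same value there. Continuity and the isolation of zeros now follow by scaling. Since $b<0$, the function $D$ changes sign somewhere, and scaling moves such a point into $[y_1,y_0)$.
\end{proof}

Fix $\eta_0>0$, small enough for the local statements below, such that $D(y)\ne0$ for $0<|y-y_1|\le4\eta_0$ and $Y:=\delta(y_1-\eta_0)>y^*$. For $s<1$ close to $1$, put
\[
T=\{(x,y):0\le y\le Y,\ |x|\le s\beta(y)\}.
\]
Each $g_y$ maps the corresponding slice of $T$ into its interior.

For a fixed large $k$, the first $2^k$ iterates of $\Lambda_*^k(T)$ under $F_*$ stay inside the domain of $F_*$. Thus $F_{n+k}$, which is a rescaling of $F_n^{2^k}$, is defined on a fixed complex neighbourhood of $T$ and depends analytically on $F_n$. Its drift vanishes if $\Phi_n=0$, and equals $\cL^k\Phi_n$ to first order. The asymptotic formulae of Section~\ref{sec:mfd} therefore hold on this neighbourhood too. In particular, every $F\in\mathscr W$ with $c=c(F)\ne0$ has the following property.

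\medskip\noindent\textbf{(H)} The $F_n$ converge exponentially to $F_*$, and $F_n=(h_n,\,y+\eps_n\varphi_n)$ with $\eps_n=cb^n\ne0$, where $h_n\to g_y(x)$ and $\varphi_n\to y\Psi(x^2,y)$ uniformly on a complex neighbourhood of $T$.

\subsection{The drift at the flip}

The point $y^*$ might coincide with $y_1$. In that case both multipliers of the cycle that we seek are close to the unit circle, and averaging alone does not decide its stability. We deal with this by keeping the drift at the flip away from zero.

Let $p_n(y)$ be the fixed point of $h_n(\cdot,y)$ near $p(y)$. Let $y^{(n)}\to y_1$ be the value at which its multiplier is $-1$, and put
\[
d_n=\varphi_n\bigl(p_n(y^{(n)}),y^{(n)}\bigr).
\]
Our non-degeneracy condition is:

\medskip\noindent\textbf{(N)} $|d_n|\ge t^n/n^2$ for all large $n$.

\medskip
Assume (H) and (N). We drop the index $n$ from $\eps$ and $d$, and put $\eta=\kappa_0|d|\le\eta_0/4$, where $\kappa_0$ is a small constant. By~\eqref{eq:rates},
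\begin{equation}\label{eq:small}
\eps=o(\eta^{3/2}).
\end{equation}
Use the coordinates $\xi=x-p_n(y)$ and $\nu=y^{(n)}-y$ on a fixed box $|\xi|\le\rho_0$, $|\nu|\le4\eta_0$. Because the flip is non-degenerate and supercritical, $F_n^2$ has the form
\begin{equation}\label{eq:nf}
\begin{aligned}
\tilde\xi&=\xi+\xi\,B(\xi,\nu)\bigl(\nu-N(\xi)\bigr)+O(\eps),\\
\tilde y&=y+\eps\chi,\qquad\chi=2d+O(\xi^2+|\nu|+|\eps|).
\end{aligned}
\end{equation}
Here $B$ and $N(\xi)/\xi^2$ are analytic and lie between $1/C$ and $C$, and the term $O(\eps)$ is bounded together with its derivatives. There is no term linear in $\xi$ in $\chi=\varphi_n+\varphi_n\circ F_n$, since $F_n$ reverses $\xi$ to first order.

For $|\nu|\ge\eta/3$ the term $O(\eps)$ is negligible on the scale $\xi\sim\sqrt{|\nu|}$, by~\eqref{eq:small}. Hence, with a small constant $\kappa_1$:
\begin{itemize}
\item[(a)] For $\nu\le-\eta/3$, the equation $\tilde\xi=\xi$ has one solution $q(y)$, and $0<\partial_\xi\tilde\xi\le1-\eta/C$.
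\item[(b)] For $\nu\ge\eta/3$, it has three solutions, $q_0=o(\sqrt\eta)$ and $q_\pm\asymp\pm\sqrt\nu$. On $|\xi|\le\kappa_1\sqrt\eta$ we have $\partial_\xi\tilde\xi\ge1+\eta/C$. On $-\rho_0\le\xi\le-\kappa_1\sqrt\eta$, which contains $q_-$, we have $|\tilde\xi-q_-|\le(1-\eta/C)|\xi-q_-|$.
\end{itemize}
By implicit differentiation, all these curves have slope at most $C\eta^{-1/2}$.

\subsection{A cycle at every second level}

\begin{lem}\label{lem:sink}
Let $H=(h,y+\eps\chi)$ be analytic, with $h$ and $\chi$ bounded in $C^1$. Let $x=q(y)$, $y'\le y\le y''$, be a curve on which $h=x$ and $|\partial_xh|\le1-\gamma$, where $\gamma>0$. Suppose that $\eps\chi(q(y),y)$ is positive at $y'$ and negative at $y''$. If $|\eps|/\gamma$ is small, then $H$ has an attracting fixed point on the curve.
\end{lem}

\begin{proof}
The analytic function $f(y)=\eps\chi(q(y),y)$ has an isolated zero at which it passes from positive to negative. This is an isolated fixed point of $H$, of index $+1$. At this point $\det\mathfrak DH=\partial_xh+O(\eps)\in(-1,1)$, and
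\begin{align*}
\det(I+\mathfrak DH)&=2(1+\partial_xh)+O(\eps)>0,\\
\det(I-\mathfrak DH)&=-(1-\partial_xh)f'\ge0.
\end{align*}
If $f'<0$, both multipliers lie inside the unit circle. If $f'=0$, one multiplier is $1$ and the other lies in $(-1,1)$. The fixed point then has index $+1$ on its one-dimensional centre manifold. It attracts on that manifold, and so it is attracting.
\end{proof}

Call $n$ \emph{favourable} if $\eps_nD$ is positive just below $y^*$ and negative just above it. Since $b<0$, exactly one parity of $n$ is favourable, and changing the sign of $c$ changes this parity.

\begin{prop}\label{prop:sink}
Assume \textup{(H)} and \textup{(N)}. For every large favourable $n$, the map $F$ has an attracting cycle through a point $\Gamma_nz_n$, where $z_n\to(p(y^*),y^*)$. Its period is $2^{n+1}$ if $y^*=y_1$ and $\eps_nd_n<0$, and is $2^n$ otherwise.
\end{prop}

\begin{proof}
If $y^*>y_1$, apply Lemma~\ref{lem:sink} to $F_n$ and the curve $p_n$, on a short interval around $y^*$. Along this curve $\varphi_n\to yD(y)$.

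Now let $y^*=y_1$. If $\eps d>0$, use $F_n$ and $p_n$ on $[y^{(n)}+\eta,\,y_1+\eta_0]$. At the left endpoint $\varphi_n=d+O(\eta)$, which has the sign of $d$. At the right endpoint $\eps\varphi_n<0$, because $n$ is favourable. The multiplier is at least $-1+\eta/C$, and $\eps=o(\eta)$, so Lemma~\ref{lem:sink} applies.

If $\eps d<0$, use $F_n^2$ and $q_-$ on $[y_1-\eta_0,\,y^{(n)}-\eta]$. At the left endpoint $\chi\to2yD(y)$, and at the right endpoint $\chi=2d+O(\eta)$ by~\eqref{eq:nf}. Lemma~\ref{lem:sink} applies by (b). The point obtained has period two under $F_n$, which changes the sign of its coordinate $\xi$.

In each case the points $z_n$ converge to the only zero of $D$ in the interval. It remains to exclude a period dividing $2^{n-1}$. Such a period would make $\Lambda_{n-1}z_n$ a fixed point of $F_{n-1}$. But this point converges to a point with $y=y^*/\delta<y_1$ and $|x|<p(y)$, which is not fixed by $g_y$.
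\end{proof}

\section{Invariant measures}\label{sec:measures}

\begin{lem}\label{lem:tube}
Let $H=(h,y+\eps\chi)$, with $h$ and $\chi$ bounded in $C^1$, preserve a probability measure with compact support $S$. Let $q$ be defined on an interval containing the $y$-projection of $S$, with $h(q(y),y)=q(y)$ and $|q'|\le Q$, where $Q\ge1$. Suppose that, for some $\gamma\in(0,1]$, one of the inequalities
\[
|h-q(y)|\le(1-\gamma)|x-q(y)|,\qquad|h-q(y)|\ge(1+\gamma)|x-q(y)|
\]
holds throughout $S$. If $|\eps|Q/\gamma$ is small, then $S$ consists of fixed points.
\end{lem}

\begin{proof}
Put $z=x-q(y)$ and $\Delta=\eps\chi$, and take norms in $L^2$ of the measure. We have $|z\circ H-(h-q)|\le Q|\Delta|$ and $\|z\circ H\|=\|z\|$. In either case, therefore, $\|z\|\le(Q/\gamma)\|\Delta\|$. Let $W$ be a primitive of $\chi(q(y),y)$. Then $|W''|\le CQ$ and $W'=\Delta/\eps+O(z)$. By invariance,
\[
0=\int\bigl[W(y+\Delta)-W(y)\bigr]=\eps^{-1}\|\Delta\|^2+O\bigl((Q/\gamma)\|\Delta\|^2\bigr).
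\]
Hence $\Delta=0$ and $z=0$ on $S$.
\end{proof}

\begin{prop}\label{prop:dich}
Let $F\in\B_0$ satisfy \textup{(H)} and \textup{(N)}, let $s$ be close to $1$, and let $n$ be large. Let $\mu$ be ergodic for $F_n^2$, with $\mu$ and $(F_n)_*\mu$ supported in $T$. Then either $\mu$ is a point mass, or one of these two measures is supported in $\Lambda_n(T)$.
\end{prop}

\begin{proof}
Write $H=F_n^2$ and $S=\operatorname{supp}\mu$. Since $H(S)=S$ and $\eps\to0$, for any fixed $m$ the set $S$ lies within $o(1)$ of $F_*^{2m}(T)$. By (F2) and compactness, this has three consequences.
\begin{itemize}
\item Over $|y-y_1|\le3\eta_0$, the set $S$ lies in the box where~\eqref{eq:nf} holds.
\item Over $[y_1,Y]$, it lies arbitrarily close to the curve $x=p(y)$.
\item Over $[0,y_1]$, it lies within $o(1)$ of $J_y=[-s_0p(y),g_y(0)]$. Here $s_0<1$ is chosen, independently of $s$, with $g_y^2(0)>-s_0p(y)$.
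\end{itemize}
On $J_y$, the map $g_y$ exchanges the two sides of $p(y)$, and $p(y)$ is its own only preimage under $g_y^2$.

Call a horizontal strip of height $w\gg|\eps|$ a \emph{barrier} if there is a direction, up or down, with the following property. An $H$-orbit in $S$ cannot stay in the strip for ever, and while in the strip it cannot move against that direction by more than $o(w)$. An orbit that meets the middle third of a barrier leaves the strip and never returns to the middle third. By recurrence and ergodicity, $\mu$ lies entirely above or entirely below that third.

\emph{Step 1: the strip $|\nu|\le\eta$ is a barrier.} In this strip~\eqref{eq:nf} gives
\[
|\tilde\xi|\le|\xi|\,(1+C\eta-\xi^2/C)+C|\eps|.
\]
By~\eqref{eq:small}, $|\xi|$ decreases by at least $|\xi|^3/C$ whenever $\xi^2$ exceeds a large multiple of $\eta$. After $j$ steps in the strip we thus have $\xi^2\le C\eta+C/(j+1)$. Since $\eta=\kappa_0|d|$ with $\kappa_0$ small, summing over $m$ steps gives
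\[
\operatorname{sign}(d)\sum\chi\ \ge\ m|d|-C\log(m+1).
\]
The right-hand side tends to infinity with $m$, and is at least $-C\log(2+1/|d|)$. Since $|\eps|\log(2+1/|d|)=o(\eta)$, the strip is a barrier.

\emph{Step 2: above the flip.} Suppose that $\nu\le-\eta/3$ on $S$. By (a), and by the uniform attraction of $p(y)$ on $[y_1+\eta_0,Y]$, Lemma~\ref{lem:tube} applies with $\gamma=\eta/C$ and $Q=C\eta^{-1/2}$. Its smallness condition is~\eqref{eq:small}. So $\mu$ is a point mass.

\emph{Step 3: the repelling branch.} Suppose that $\nu\ge\eta/3$ on $S$, and let $Z=\{|\xi|\le\kappa_1\sqrt\eta\}$. Near $p_n(y)$ the second iterate of $h_n(\cdot,y)$ is increasing, and at $\partial Z$ it pushes outwards by at least $\eta^{3/2}/C$. Points of $J_y$ away from $p_n(y)$ have images away from $p_n(y)$, on the same side. By~\eqref{eq:small}, $H$ therefore preserves each of the two sides of $S\setminus Z$. By ergodicity, $\mu$ lies in $Z$ or on one side of it.

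If $\mu$ lies in $Z$, then Lemma~\ref{lem:tube} shows that it is a point mass. We use the curve $q_0$, which continues down to $y=0$ as a uniformly repelling curve. Suppose that $\mu$ is not a point mass. Then neither is $(F_n)_*\mu$, which lies on the other side of $Z$ by the same argument. So we may assume that $\xi\le-\kappa_1\sqrt\eta$ on $S$.

\emph{Step 4: the doubled branch.} Where $\nu\ge\eta_0/2$, the distance $|\xi|$ grows by a definite factor until it reaches a constant $\rho_1$, and then stays above $\rho_1$. This takes $O(\log(1/\eta))$ steps, during which $y$ changes by $o(1)$. Since $H(S)=S$, we have $\xi\le-\rho_1$ on the part of $S$ with $y\le y_1-\eta_0$. The constant $\rho_1$ does not depend on $s$.

Over $y_1-2\eta_0\le y\le y_1-\eta_0$, such points converge uniformly to the attracting two-cycle, along which $\chi\to2yD(y)\ne0$. So this strip is a barrier. If $\mu$ lay above its middle third, then (b) and Lemma~\ref{lem:tube}, with the curve $q_-$, would make $\mu$ a point mass. Hence, on $S$,
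\[
0\le y\le y_1-\tfrac53\eta_0,\qquad -s_0p(y)-o(1)\le x\le p(y)-\rho_1+o(1).
\]
Now $\Lambda_n\to\Lambda_*$, and $\Lambda_*(T)=\{0\le y\le y_1-\eta_0,\ |x|\le sp(y)\}$. So $S\subset\Lambda_n(T)$ if $s$ is close enough to $1$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Existence of critical quasi-attractors}

\begin{thm}[Existence and universality]\label{thm:exist}
There is a non-empty analytic submanifold $\M\subset\B$ of finite codimension, consisting of fold maps, such that every $F\in\M$ has the following properties.
\begin{enumerate}
\item For every sufficiently large $m$, the map $F$ has an attracting cycle of period $4^m$.
\item The renormalisations $R^nF$ converge exponentially to $F_*$. The cycles contain points $(\hat x_m,\hat y_m)$ such that $\lambda^{-2m}\hat x_m$ converges and $\delta^{2m}\hat y_m$ converges to a positive limit.
\end{enumerate}
The manifold $\M$ contains polynomial maps, including polynomial maps in $\B_0$. The same statements hold, on a second manifold, with periods $2\cdot4^m$.
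\end{thm}

\begin{proof}
Choose $r>|b|$ with $r^2<\omega$. Choose $\rho\in(r^2,\omega)$ so that $A$ has no eigenvalue with modulus in $[\rho,\omega)$. Let $E$ be the spectral subspace of $A$ for $|z|<\rho$. It has finite codimension because $A$ is compact.

Apply Lemma~\ref{lem:fibre} at $F_*$, with $\kappa=\theta=0$ and $V=\mathbb Rv_1\oplus\mathbb Rv_2\oplus E$. The derivative of $v\mapsto F_*^v$ at $0$ is the inclusion of $V$, so the image is locally a submanifold of finite codimension. For $v=cv_1+\tau v_2+v'$, with $v'\in E$, we have
\[
P_n=P_*+O(r^n),\qquad\Phi_n=cb^ny\Psi+\tau\omega^ny^3+O(\rho^n).
\]
Take $c\ne0$ and $\tau>0$. Then (H) holds. The flip point of $h_n$ lies within $O(r^n)$ of $(p(y_1),y_1)$, so
\[
\eps_nd_n=cb^n\,y_1D(y_1)+\tau\omega^ny_1^3+o(\omega^n).
\]
Whether or not $D(y_1)$ vanishes, it follows that $|d_n|\ge t^n/C$. This gives (N). If $y^*=y_1$, then $D(y_1)=0$ and $\eps_nd_n>0$ for large $n$. In all cases, Proposition~\ref{prop:sink} gives an attracting cycle of period $2^n$ for every large favourable $n$.

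Let $\M$ be the part of the submanifold where $\tau>0$ and $c$ has the sign that makes even $n$ favourable. The other sign gives the periods $2\cdot4^m$. Since $\Lambda_n\to\Lambda_*$ exponentially, $\Lambda_*^{-n}\Gamma_n$ converges to a positive diagonal matrix. This proves the scaling.

Restricting $v$ to $V\cap\B_0$ gives a submanifold of finite codimension in $\B_0$ that is contained in $\M$. At one of its points, choose a complement to the tangent space spanned by polynomials in $\B_0$. By the implicit function theorem, every nearby polynomial in $\B_0$ can be moved onto the submanifold along this complement. The result is again a polynomial.
\end{proof}

\subsection{Three conditions suffice}

\begin{thm}[Codimension three]\label{thm:three}
There is a non-empty analytic submanifold $\M_3\subset\B_0$ of codimension three, on which $R^nF\to F_*$ exponentially, with the following property. Through every point of $\M_3$ passes an analytic arc in $\M_3$, along which Lebesgue-almost every map has, for every sufficiently large $m$, an attracting cycle of period $4^m$ or $2\cdot4^m$. These cycles scale as in Theorem~\ref{thm:exist}. In particular, the maps with infinitely many attracting cycles are dense in $\M_3$.
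\end{thm}

\begin{proof}
Let $\M_3$ be the part of $\mathscr W$, close to $F_*$, where $c$ has the sign that makes even $n$ favourable. Choose $r\in(\omega,|b|)$ and $\rho<\omega$ satisfying the conditions of Lemma~\ref{lem:fibre}. This is possible because $\theta<1$ and $\omega<1$.

For $F\in\M_3$, apply that lemma with $V=\mathbb Rv_2$, and write $F^\tau=F^{\tau v_2}$. The renormalisations of $F^\tau$ and $F$ differ by $O(r^n)$. So the arc $\tau\mapsto F^\tau$ lies in $\M_3$, and $c$ is constant along it. The two drifts at level $n$ differ by $\tau\omega^ny^3+O(\rho^n)$. Since $r<t$, it follows that
\[
d_n(F^\tau)=d_n(F)+c^{-1}(\omega/b)^n\bigl(y_1^3\tau+o(1)\bigr),
\]
uniformly for $\tau$ in a complex disc. By Cauchy's estimate, $|\partial_\tau d_n|\ge t^n/C$ on a smaller real interval. The set of $\tau$ in this interval with $|d_n|<t^n/n^2$ thus has measure at most $C/n^2$. By the Borel--Cantelli lemma, (N) holds for almost every $\tau$. Now apply Proposition~\ref{prop:sink}.
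\end{proof}

The three conditions remove the modes with eigenvalues $\delta$, $2$ and $2/\delta$. The first concerns the position of $F|_{y=0}$ in its cascade. The second and third concern the terms of the mean drift that are linear and quadratic in $y$.

\subsection{Zero entropy}

\begin{thm}[Zero entropy]\label{thm:entropy}
Let $F$ belong to $\M\cap\B_0$, or be one of the maps given by Theorem~\ref{thm:three}. There is a compact set $K$ with non-empty interior and $F(K)\subset K$ that contains all but finitely many of the attracting cycles above. The topological entropy of $F|_K$ is zero, and every cycle in $K$ has period a power of two. In particular, there are polynomial maps of the plane with these properties.
\end{thm}

\begin{proof}
The map $F$ satisfies (H) and (N). Choose $Y'\in(\max(y^*,y_1),Y)$ such that $D\ne0$ on $[Y',Y]$, and choose a large $n$ with $\eps_nD<0$ there.

An orbit of $F_n$ cannot leave $T$ through its sides, or through the invariant line $y=0$. Over $[Y',Y]$ it approaches the curve $p(y)$ in bounded time and then moves down, so it rises by at most $C|\eps_n|$. Hence the closure $K_n$ of the forward orbit of $T\cap\{y\le Y'\}$ lies in $T$. Put
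\[
K=\bigcup_{0\le i<2^n}F^i(\Gamma_nK_n).
\]
This set is compact and forward invariant, and it contains the cycles of all higher levels.

Every ergodic measure of $F|_K$ has an $F^{2^n}$-ergodic component carried by $\Gamma_nK_n$. This gives an ergodic measure of $F_n$ supported in $T$. Apply Proposition~\ref{prop:dich} to an $F_n^2$-ergodic component of it. Either the measure lies on a cycle of period one or two, or we obtain an ergodic measure of $F_{n+1}$, supported in $T$, with twice the entropy. Repeat this step.

If the process stops, the original measure lies on a cycle whose period is a power of two. It must stop for a periodic measure, since each step halves the period. If it never stops, the entropy of the original measure is at most $C2^{-j}$ for every $j$, because the maps $F_j$ are uniformly Lipschitz on $T$. So every ergodic measure has zero entropy, and the variational principle completes the proof.
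\end{proof}

\section{Computational considerations}\label{sec:comp}

The numerical inputs are the published enclosures of $G$, $\delta$ and $b$. The coefficients in~\eqref{eq:U} come from reverting the Taylor series of $G$ at its zero $X=0.69283\ldots$. For the purpose of checking,
\begin{align*}
G(X)={}&1-1.5276330X+0.1048152X^2+0.0267057X^3-0.0035274X^4\\
&+0.0000816X^5+0.0000253X^6-0.0000026X^7+\cdots.
\end{align*}
The Herglotz property controls all later coefficients of $U$ and $\sigma$, so the table in Lemma~\ref{lem:L} can be verified with a calculator. No numerical information on $g_y$ or $\Psi$ at $y\ne0$ is used.

\section{Conclusions and future work}\label{sec:conc}

We have shown that critical quasi-attractors exist for analytic and polynomial fold maps, that they persist in finite codimension with universal scaling, and that they need not be accompanied by chaos.

We have not computed the codimension in Theorem~\ref{thm:exist}. The words `almost every' in Theorem~\ref{thm:three} are needed only because we have not excluded $D(y_1)=0$. If $D(y_1)\ne0$, then (N) is automatic, and every map in $\M_3$ has attracting cycles of all large periods $4^m$. This single inequality is a natural target for validated computation.

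On the full space $\B$, the operator $\cL$ also has the eigenvalues $2\delta$ and $\delta b=-1.018\ldots$. An invariant line removes both. The second agrees with the weakly unstable eigenvalue at the FS-type fixed point, from which the C-type two-cycle is thought to arise~\cite{KMS,RPB}. The numbers $(2\delta)^2\approx87.2$, $2^2=4$, $\delta^2\approx21.8$ and $\lambda^{-2}\approx6.26$ are close to the C-type constants $92.4$, $4.19$, $22.1$ and $6.57$. This suggests that the two-cycle lies on the unstable manifold of $F_*$, where the growth of this weak mode saturates. Proving that connection, and the hyperbolicity of the two-cycle, remains open.

\end{document}
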